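\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ea}{\mathcal{E}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\Ma}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{Coalescent forest estimates for the size of\\ random transformation semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a fixed number $k\geq2$ of random maps of an $n$-point set generate, with high probability, a semigroup with $\exp(n^{1/2+o(1)})$ elements. The same estimate holds for the state complexity of the mirror language of a random deterministic automaton, and for the running time of Brzozowski's minimization algorithm, whose generic complexity is therefore neither quasi-polynomial nor exponential. The main step is a rank estimate valid for all words at once: every composition of $\ell$ generators has at most $n^{o(1)}\max(n/\ell,\sqrt n)$ points in its image. The proof bounds the coalescence degree of forests whose levels share their randomness. Consequences for subgroups and for subset constructions are given.\\
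{\em Mathematics Subject Classification:} Primary: 60C05, 20M20, 68Q45; Secondary: 60J90, 68Q87, 68R15.
\end{abstract}

\tableofcontents

\section{Introduction and statement of the main theorems}

\subsection{Introduction}

Compositions of random maps of a finite set are studied in population genetics, in semigroup theory, and in the analysis of algorithms. For bijections, Dixon's theorem~\cite{dixon} describes what is generated: two random permutations typically generate the alternating or the symmetric group. For arbitrary maps, most of the work has followed Cameron's question~\cite{cameron} on the presence of a constant map, that is, on synchronization~\cite{berlinkov,nicaud,cp,martinsson}. We refer to~\cite{szykula} for a recent account.

Much less is known about the size of the semigroup, and the same gap appears in automata theory. Brzozowski's algorithm~\cite{brzozowski} minimizes an automaton by reversing and determinizing it twice. De Felice and Nicaud~\cite{dfn} proved that it takes super-polynomial time on a random deterministic automaton. Their bound comes from the order of a random permutation, and has the form $\exp(c\log^2n)$. Carayol, Duchon, Koechlin and Nicaud~\cite{cdkn} obtained a super-polynomial bound, with positive probability, for a random automaton with one added transition. These results leave open whether the growth is exponential, as it is in the worst case. To our knowledge, no subexponential upper bound was available for any of these quantities.

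This article determines the growth exponent of the semigroup and of Brzozowski's algorithm: it equals $1/2$ in both cases. The method shares some features with the forest expansions of Feynman-Kac particle models due to Del Moral, Patras and Rubenthaler~\cite{dpr}.

The remainder of this section describes the model, its genealogical interpretation, and the results. The proofs occupy four sections.

Section~\ref{secdeg} bounds the coalescence degree of an arbitrary family of trajectories, in terms of the complexity of the word that they read.

Section~\ref{seciso} uses this bound to isolate branches. We show in section~\ref{secspread} that trajectories which do not coalesce cannot stay in a small set of edges. Sections~\ref{secloop} and~\ref{secret} show that few of them visit a state twice, when one of the two times is prescribed.

Section~\ref{secrank} proves the uniform rank estimate, by redirecting isolated branches, and by an induction on the length and the complexity of words.

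Section~\ref{secapp} derives the size estimates. The lower bound is a second moment computation on forests with a single coalescence.

\subsection{Random automata, and some complexity measures}

We fix an alphabet $\Sigma$ with $k\geq2$ letters, and set $[n]=\{1,\ldots,n\}$. An {\em automaton} $A$ assigns a state $x\cdot c\in[n]$ to each pair $e=(x,c)\in[n]\times\Sigma$. We call $e$ an {\em edge}, with tail $x$ and head $x\cdot c$. In a random automaton the $kn$ heads are independent and uniform. Words act on states from left to right, and the maps that they induce form the transition monoid $\Ma$. The {\em rank} of a word is
$$
\rk(w)=|[n]\cdot w|.
$$
It is at most the rank of any factor of $w$.

We take $1$ as the initial state, and an independent uniform subset $F\subset[n]$ as the set of final states. The recognized language is $\La=\{w:1\cdot w\in F\}$. We put
$$
Q_w=\{x\in[n]~:~x\cdot w\in F\},
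$$
and we consider the following three quantities.
\begin{itemize}
\item The number $\mathsf{rev}$ of distinct sets $Q_w$. This is the number of states created by the first determinization in Brzozowski's algorithm. The running time of the algorithm lies between $\mathsf{rev}$ and a polynomial in $n\cdot\mathsf{rev}$.
\item The number $\mathsf{mir}$ of states of the minimal automaton of the mirror of $\La$. By the Myhill-Nerode theorem, it is the number of distinct traces of the sets $Q_w$ on the states accessible from $1$.
\item The size $\mathsf{syn}$ of the syntactic monoid of $\La$.
\end{itemize}
These definitions give
\begin{equation}\label{chain}
\mathsf{mir}\leq\mathsf{rev}\leq|\Ma|\quad\mbox{and}\quad
\mathsf{mir}\leq\mathsf{syn}\leq|\Ma|.
\end{equation}

\subsection{Genealogical interpretations}\label{secgen}

Suppose for a moment that a new independent map is used at each step. These maps are then the parent maps of a neutral genetic model with $n$ particles, and the trajectories of $q$ states form an ancestral forest. In~\cite{dpr}, the $q$-particle distributions of genetic models are expanded as sums over such forests. Two features of that expansion have analogues in our proof. First, each unit of coalescence degree costs a factor of order $1/n$. Second, a forest of small degree has a branch that meets no other, and this branch can be integrated out. The latter is the mechanism of the Wick formula in~\cite{dpr}.

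In an automaton the same map is used at many levels, so that the forest is folded onto the state space. A folded pattern with $V$ states and $E$ edges has, on average,
\begin{equation}\label{weight}
n(n-1)\cdots(n-V+1)\,/\,n^{E}
\end{equation}
labelled copies. Expansions of this kind are classical for a fixed word in random permutations~\cite{nica,lp}. For a fixed word in random maps, see~\cite{cp2}.

Two difficulties arise when all the words of length $\ell$ are treated together. To offset their number, we must follow about $\ell$ trajectories, and these cross one another as soon as $\ell$ exceeds $n^{1/3}$. This is the obstacle met by the lower bounds on synchronizing words in~\cite{cp,martinsson}. In addition, a repetitive word uses the same edges many times, so that its rank is poorly concentrated. We therefore isolate single edges instead of whole branches, and we adapt the number of trajectories to the complexity of the word.

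\subsection{Rank and growth estimates}

Our first result says that no choice of letters keeps the rank much above the order $n/\ell$ given by independent maps, until it reaches $\sqrt n$.

\begin{theo}\label{thrank}
For every $\eps>0$, with probability $1-O(n^{-5})$, all nonempty words $w$ satisfy
$$
\rk(w)\leq n^{\eps}\max\left(\frac{n}{|w|},\sqrt n\right).
$$
\end{theo}

The term $\sqrt n$ is needed, since a random map has on the order of $\sqrt n$ periodic points. Martinsson~\cite{martinsson} bounds the expected rank of some particular words made of long powers of one letter, and points out the difficulty of treating even a random word of length close to $\sqrt n$.

\begin{theo}\label{thsize}
For every $\eps>0$ and every sequence $\omega_n\to\infty$, with probability tending to $1$, each of the numbers $|\Ma|$, $\mathsf{rev}$, $\mathsf{mir}$ and $\mathsf{syn}$ lies between
$$
\exp\left(\sqrt n/\omega_n\right)\quad\mbox{and}\quad\exp\left(n^{1/2+\eps}\right).
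$$
In particular, with probability tending to $1$, Brzozowski's algorithm runs in time $\exp(n^{1/2+o(1)})$.
\end{theo}

The theorem concerns typical values, not expectations. It does not identify the factor $n^{o(1)}$ in the exponent. Some further consequences of theorem~\ref{thrank} are listed in section~\ref{seccons}.

\section{Coalescence degrees of folded forests}\label{secdeg}

\subsection{Some terminology on lines and bundles}

In sections~\ref{secdeg} to~\ref{secrank} we fix $0<\eps<1/100$, we assume that $n$ is large in terms of $k$ and $\eps$, and we set
$$
\lambda=\log n,\qquad K=\lceil n^{\eps^2/4}\rceil,\qquad L=n^{1/2-4\eps}.
$$
The letter $C$ stands for constants that depend only on $k$. For a word $w=w_1\ldots w_\ell$, we write $w(p,q]=w_{p+1}\ldots w_q$.

\begin{defi}
A {\em line} of $w$ is a sequence $X=(X_0,\ldots,X_\ell)$ with $X_s=X_{s-1}\cdot w_s$. It uses the edge $e_s(X)=(X_{s-1},w_s)$ at time $s$. This step is {\em new} if $X$ has not used that edge earlier, and {\em repeated} otherwise. A {\em path} of $w$ is a line of a nonempty factor $w(p,q]$. A {\em bundle} of $w$ is a set of lines with distinct final states.
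\end{defi}

The largest size of a bundle is $\rk(w)$. The lines of a bundle occupy distinct states, and use distinct edges, at any given time. In particular, the restriction of a bundle to a factor is a bundle of the same size.

\subsection{A preliminary counting lemma for words}

Let $f_r(w)$ be the number of distinct factors of length $r$ of a nonempty word $w$. We set
$$
\delta(w)=\max_{r\geq1}\frac{f_r(w)}{r},\qquad
\sigma(w)=|w|\,\delta(w),\qquad
j(w)=\lceil\lambda^3\delta(w)\rceil,
$$
with $\sigma=0$ for the empty word. We have $1\leq\delta(w)\leq|w|$. Passing to a factor does not increase $\delta$, and appending a letter increases it by at most $1$.

The following lemma rests on the comparison between $\delta$ and the Lempel-Ziv factorization, due to Raskhodnikova, Ron, Rubinfeld and Smith~\cite{rrrs}. We include the argument.

\begin{lem}\label{lemwords}
For $D\geq1$, at most $\exp(CD\lambda^2)$ words of length at most $n$ satisfy $\delta(w)\leq D$. Consequently,
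\begin{equation}\label{union}
\sum_{1\leq|w|\leq n}\exp(-j(w))\leq n^{-10}.
\end{equation}
\end{lem}

\begin{proof}
Cut $w$ from left to right into phrases, each being the shortest factor that has no occurrence starting earlier. The last phrase may be incomplete. A phrase is specified by its length, its last letter, and the position of an earlier copy of its other letters.

Let $s_1<\cdots<s_q$ be the ends of the complete phrases with length in $(r/2,r]$. If $4\leq i<q$ and $s_i\leq s<s_i+r/2$, the factor $w(s-2r,s]$ contains a complete phrase, so it is a leftmost occurrence. These factors are thus distinct, and $(q-4)r/2\leq 2rD$. Summing over the powers $r$ of $2$, we find at most $CD\lambda$ phrases, each with at most $k(n+1)^2$ descriptions. This proves the first assertion. The second follows on grouping the words by the integer part of $\delta$.
\end{proof}

\subsection{Coalescence degree estimates}

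The {\em coalescence degree} of a family of paths is the number of distinct edges that it uses, minus the number of distinct heads of these edges. For an unfolded forest, this is the degree used in~\cite{dpr}.

\begin{lem}\label{lemdeg}
With probability $1-O(n^{-5})$, the following holds for all nonempty words $w$ of length at most $n$, and all integers $1\leq t\leq n$ and $I\geq1$. Any $I$ paths of $w$ of length at most $t$ have coalescence degree at most
$$
2I^2t^2/n+4I\lambda+j(w).
$$
\end{lem}

\begin{proof}
Fix the factors and the starting states, for which there are at most $n^{3I}$ choices. Follow the paths one after the other, and reveal each head when it is first needed. At most $It$ heads are revealed. Each coincides with an earlier one with conditional probability at most $It/n$, and the degree $\chi$ is the number of these coincidences. Hence $\EE\exp(\chi)\leq\exp(2I^2t^2/n)$, and the bound fails with probability at most $n^{-4I}\exp(-j(w))$. We sum over all the choices, using (\ref{union}).
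\end{proof}

From now on we work on this event. We need a version in which a coalescence is counted once for each path that goes through it. For a family of paths, let $N(e)$ be the number of its members that use $e$, and let $N^\star=\max_eN(e)$. Among the used edges with a given head, we choose one with the largest value of $N$, and call it the {\em main} edge. The other used edges are the {\em side} edges.

\begin{lem}\label{lemside}
For $w$ and $t$ as above, any family of $m\leq n^2$ paths of $w$ of length at most $t$ satisfies
$$
\sum_{e\ \mathrm{side}}N(e)\leq C\left(\lambda^2m^2t^2/n+\lambda^3m+j(w)N^\star\right).
$$
\end{lem}

\begin{proof}
Let $N\leq N^\star$ be a power of $2$, and draw $\lceil2\lambda m/N\rceil$ paths of the family independently and uniformly. An edge with $N(e)\geq N$ is missed with probability at most $n^{-2}$. Hence some subfamily of at most $3\lambda m/N$ paths covers all these edges. If a side edge has $N(e)\geq N$, so does the main edge with the same head. The number of such side edges is therefore at most the coalescence degree of the subfamily, which is at most
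$$
18\lambda^2m^2t^2/(N^2n)+12\lambda^2m/N+j(w).
$$
We multiply by $2N$, and sum over the $O(\lambda)$ values of $N$.
\end{proof}

\section{Combinatorial methods for isolating branches}\label{seciso}

The aim of this section is to find times at which most lines of a bundle make a new step, along an edge that few other lines use.

\subsection{A spreading property of bundles}\label{secspread}

\begin{prop}\label{propspread}
Let $z$ be a nonempty word, and let $|z|\leq\ell\leq L$. Consider a bundle of $z$ with $M\geq n^{5\eps}\ell$ lines, and any set $Z$ of at most $n^{2\eps}\ell\,\delta(z)$ edges. There is a time $s\in\{1,\ldots,|z|\}$ at which at most $M/K^2$ of these lines make a new step along an edge of $Z$.
\end{prop}

\begin{proof}
If $\delta(z)\leq n^{2\eps}$, then $|Z|\leq n^{-\eps}M$, and any time will do. We assume that $\delta(z)>n^{2\eps}$.

{\em Choice of a scale.} Let $r$ maximize $f_r(z)/r^{1-\eps}$, and set $D=f_r(z)/r$. Then $D\geq n^{-\eps}\delta(z)\geq n^\eps$. Let $P$ be the set of end times of the leftmost occurrences of the factors of length $r$, so that $|P|=rD\leq\ell$.

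Set $R=r\lceil n^\eps\rceil$, and let $b$ be the number of blocks $((i-1)R,iR]$ that meet $P$. Suppose that block $i$ meets $P$, with $i\geq3$ and $(i+1)R\leq|z|$. Each of the $R$ factors of length $3R$ that end in block $i+1$ contains a leftmost occurrence, so it is itself a leftmost occurrence. The two conditions on $i$ exclude at most four blocks. By the choice of $r$, we get $(b-4)R\leq f_{3R}(z)\leq3RDn^{-\eps^2}$, and therefore
\begin{equation}\label{blocks}
b\leq7Dn^{-\eps^2}.
\end{equation}

{\em Thinning.} For each line, and each block $i$ that meets $P$, take the path formed by the steps in $((i-2)R,iR]\cap(0,|z|]$. We obtain $Mb$ paths of length at most $t=2R\leq4rn^\eps$. Each edge is used by at most $2\ell$ of them. We retain each path independently with probability
$$
\theta=\frac{W}{M|P|}\leq1,\quad\mbox{where}\quad W=n^{4\eps}\ell D.
$$
Let $m$ be the number of retained paths. The quantities $N(e)$ and $N^\star$, and the main and side edges, refer to the retained family.

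Call a pair $(X,s)$ {\em bad} if $X$ is a line of the bundle, $s\in P$, the step $s$ of $X$ is new, and $e_s(X)\in Z$. We attach this pair to the path of $X$ associated with the block containing $s$. That path includes all the steps in $(s-r,s]$.

{\em Counting the retained bad pairs.} Suppose first that these $r$ steps all use main edges. Then $e_s(X)$ determines the preceding $r-1$ edges, hence the factor $z(s-r,s]$. This factor determines $s\in P$, and then the edge determines $X$. There are at most $|Z|$ pairs of this kind.

Next, consider a retained path that uses $E$ distinct edges, of which $\kappa$ are side edges. In this paragraph, steps are new or repeated relative to this path. Call a new step {\em critical} if it uses a side edge, or if it follows a repeated step. The path visits at least $E-\kappa$ states, so at most $\kappa+1$ new steps lead to a state already visited. Every maximal run of repeated steps is preceded by such a step. There are thus at most $2\kappa+1$ critical steps. If step $s$ is new and a side edge is used in $(s-r,s]$, then this interval contains a critical step. So the path carries at most $r(2\kappa+1)$ bad pairs not yet counted.

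Let $\mathsf B$ be the total number of bad pairs. Taking expectations over the thinning, and using lemma~\ref{lemside}, we obtain
\begin{equation}\label{badpairs}
\theta\mathsf B\leq|Z|+Cr\,\EE\left(\lambda^2m^2t^2/n+\lambda^3m+j(z)N^\star\right).
\end{equation}
Here $\EE m=\theta Mb$, $\EE m^2\leq(\theta Mb)^2+\theta Mb$, and $t^2\leq n$. Also, by Jensen's inequality,
$$
\EE N^\star\leq\log\sum_e\EE\exp(N(e))\leq\log(kn)+4\theta\ell.
$$
We divide (\ref{badpairs}) by $W=\theta MrD$. By (\ref{blocks}) and the bound $j(z)\leq2\lambda^3n^\eps D$, the resulting terms satisfy
$$
\frac{|Z|}{W}\leq n^{-\eps},\qquad
\frac{r(\theta Mb)^2t^2}{nW}\leq\frac{Cn^{6\eps}\ell^2}{n}\leq Cn^{-2\eps},\qquad
\frac{r\theta Mb}{W}\leq7n^{-\eps^2},
$$
$$
\frac{r\,j(z)}{W}\leq2\lambda^3n^{-3\eps},\qquad
\frac{r\,j(z)\theta\ell}{W}=\frac{j(z)\ell}{MD}\leq2\lambda^3n^{-4\eps}.
$$
It follows that $\mathsf B/(M|P|)\leq C\lambda^4n^{-\eps^2}\leq K^{-2}$. Some $s\in P$ therefore has the required property.
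\end{proof}

\subsection{Integrating out an isolated edge}\label{secloop}

Fix a word $w$ of length $\ell$, and two times $0\leq\tau\leq\ell$ and $1\leq s\leq\ell$. A {\em $(\tau,s)$-loop} is a line of a factor $w(p,q]$, where $p<s\leq q$ and $\tau\in\{p,q\}$, that ends at its starting state and uses its edge of time $s$ only once. This edge is its {\em pivot}. A sequence of loops is {\em free} if the pivot of each lies on none of the others.

\begin{lem}\label{lemloop}
With probability $1-O(n^{-5})$, for all $w$ with $1\leq|w|=\ell\leq L$ and all $\tau,s$, there are at most $(3\ell)^{j(w)}$ free sequences of $j(w)$ such loops.
\end{lem}

\begin{proof}
Write $j=j(w)$, and fix the intervals $(p,q]$ of the $j$ loops, in one of at most $\ell^j$ ways. Given an automaton $A$, a free sequence in $A$, and states $y_1,\ldots,y_j$, redirect the $i$-th pivot to $y_i$ for each $i$. Record the resulting automaton $A'$, together with the $j$ former heads of the pivots.

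This record determines the original data. Indeed, if we start from a former head and read $w(s,q]$ and then $w(p,s-1]$, we use no pivot, and we arrive at the tail of the corresponding pivot. We thus recover the loops, the $y_i$ and $A$.

There are $n^j$ choices for the $y_i$, and $n^j$ possible lists of former heads. Hence the mean number of free sequences with the given intervals is at most $1$. We conclude by Markov's inequality and (\ref{union}).
\end{proof}

We assume from now on that this event also holds.

\subsection{An inductive method for counting returns}\label{secret}

Let $G(w)$ be the largest size of a bundle of $w$ in which every line visits its initial state, or its final state, at least twice. For the empty word we have $G=0$.

\begin{prop}\label{propret}
If $|w|\leq L$, then $G(w)\leq n^{6\eps}|w|$. In particular, at any given time, at most $n^{6\eps}|w|$ lines of a bundle of $w$ make a repeated step.
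\end{prop}

\begin{proof}
Put $\ell=|w|\geq1$, $j=j(w)$ and $M=G(w)$, and take a bundle that attains $M$. We first show that, if $M\geq n^{5\eps}\ell$, then $w$ has disjoint factors $v_i$ such that
\begin{equation}\label{recG}
\sigma(v_i)\leq\sigma(w)/K\quad\mbox{and}\quad M\leq2\sum_iG(v_i).
\end{equation}

Let $Z$ be the set of edges used by more than $N_0=M/(K^3j)$ lines. We have
$$
|Z|\leq K^3j\ell\leq n^{2\eps}\ell\,\delta(w)/K.
$$
Call a time {\em good} if at most $M/K^2$ lines make a new step along an edge of $Z$ at that time. A step that is new for a line is new for its restrictions. By proposition~\ref{propspread}, every factor $z$ with $\delta(z)\geq\delta(w)/K$ thus contains a good time.

Divide $(0,\ell]$ into $K$ equal intervals, and select the first and the last good time in each interval that has one. Let $s_1<\cdots<s_a$ be the selected times, so that $a\leq2K$, and write
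$$
w=v_0\,w_{s_1}\,v_1\cdots w_{s_a}\,v_a.
$$
Each $v_i$ has length at most $\ell/K$, or contains no good time. This gives the first part of (\ref{recG}).

Discard the lines, at most $2M/K$ in number, that make a new step along an edge of $Z$ at a selected time. Mark the times $0$ and $\ell$, and all the times $s_i-1$ and $s_i$. For each remaining line $X$, choose $p<q$ with $X_p=X_q$, such that $p$ or $q$ is marked and $q$ is as small as possible.

If $(p,q]$ contains no selected time, then it lies in the time interval of some $v_i$, and its marked endpoint is an endpoint of that interval. At most $\sum_iG(v_i)$ lines are of this kind.

Otherwise, choose a selected time $s\in(p,q]$ and a marked $\tau\in\{p,q\}$. If $e_{s'}(X)=e_s(X)$ with $s'\neq s$ and $s'\leq q$, then $X_{s'-1}=X_{s-1}$, against the minimality of $q$. So step $s$ is new, its edge is outside $Z$, and the steps in $(p,q]$ form a $(\tau,s)$-loop.

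Let $M'$ be the number of lines assigned to a given pair $(\tau,s)$. Their pivots are distinct, and each lies on at most $N_0$ lines. At least $M'/2$ of these lines therefore carry at most $2N_0$ pivots. We choose $j$ lines successively among the latter, so that their loops are free. Each choice rules out at most $3N_0$ lines. Lemma~\ref{lemloop} then gives $M'/2-3jN_0\leq3\ell$, that is, $M'\leq6\ell+6M/K^3$. There are at most $12K^2$ pairs $(\tau,s)$, so that
$$
M\leq\sum_iG(v_i)+74M/K+72K^2\ell.
$$
The last two terms are $o(M)$, and (\ref{recG}) follows.

By induction on $h$, we deduce that $G(w)\leq2^hn^{5\eps}|w|$ whenever $\sigma(w)<K^h$. Since $\sigma(w)<n$, we may take $h=\lceil4/\eps^2\rceil$. This proves the first assertion. For the second, note that a line whose step $s$ is repeated has visited $X_{s-1}$ before time $s-1$, and apply the first assertion to $w(0,s-1]$.
\end{proof}

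\section{Uniform rank estimates}\label{secrank}

If $M$ lines were placed at independent uniform states before reading a word $v$, with $M\leq\rk(v)$, we would expect at least of order $M^2/\rk(v)$ coalescences. We show that isolated edges have the same effect. The argument is a switching count, in the manner of McKay~\cite{mckay}.

\subsection{A switching inequality}

Let $\mu_w(e)$ be the number of times $t$ at which some line of $w$ uses the edge $e$. At most $\mu_w(e)$ lines of any bundle of $w$ use $e$, and
\begin{equation}\label{summu}
\sum_e\mu_w(e)=\sum_{0\leq t<|w|}\rk(w(0,t]).
\end{equation}

\begin{lem}\label{lemstab}
Suppose that two automata $A$ and $B$ agree outside a set $E$ of edges. With $\mu_w$ computed in $A$, every prefix $u$ of $w$ satisfies
$$
|\rk_B(u)-\rk_A(u)|\leq\sum_{e\in E}\mu_w(e).
$$
\end{lem}

\begin{proof}
The lines of $u$ that avoid $E$ are the same in the two automata. Any other line is the same up to its first use of an edge of $E$. In each automaton, its final state is determined by this edge and the time of this use. There are at most $\sum_{e\in E}\mu_w(e)$ such pairs.
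\end{proof}

\begin{prop}\label{propswitch}
With probability $1-O(n^{-5})$, the following holds for all words $w$ of length $\ell\leq L$, and all $1\leq s\leq p<q\leq\ell$. Put $v=w(p,q]$, let $M\geq16\ell$ be an integer, and set
$$
x=\frac{M^2}{1000\,\rk(v)}.
$$
Suppose that $w$ has a bundle of $M$ lines, each of which makes at time $s$ a new step along an edge $e$ with $\mu_w(e)+\mu_v(e)\leq x/(4j(w))$. Then
$$
\rk(w(0,s-1])-\rk(w(0,q])>x.
$$
\end{prop}

\begin{proof}
Fix $w,s,p,q,M$ and the value $\rho\geq M$ of $\rk(v)$. Write $j=j(w)$, $u=w(0,s-1]$, $c=w_s$ and $g=w(s,q]$. Let $\Ea_0$ be the set of automata that violate the statement with these parameters. For each $A\in\Ea_0$ we fix a bundle as in the hypothesis, and call its edges of time $s$ the pivots of $A$.

Let $\Ea_i$ be the set of automata obtained from some $A\in\Ea_0$ by redirecting at most $2i$ of its pivots. We shall prove that
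\begin{equation}\label{ratio}
|\Ea_i|\leq|\Ea_{i+1}|/3\qquad(0\leq i<j).
\end{equation}
This gives $\PP(\Ea_0)\leq3^{-j}$. As there are at most $n^5$ choices of $(s,p,q,M,\rho)$, the proposition then follows from (\ref{union}).

Let $B\in\Ea_i$ with $i\leq j$, and fix an automaton $A\in\Ea_0$ from which it is obtained. The sum of $\mu_w+\mu_v$, computed in $A$, over the redirected edges is at most $x/2$. By lemma~\ref{lemstab},
$$
\rk_B(u)-\rk_B(ucg)\leq2x\quad\mbox{and}\quad\rk_B(g)\leq\rk_B(v)\leq2\rho.
$$
Call a state of $[n]\cdot u$ {\em crowded} if another state of $[n]\cdot u$ has the same image under $cg$. By the first inequality, $B$ has at most $4x$ crowded states.

The lines of the chosen bundle that avoid the redirected edges form a bundle in $B$, of size $m\geq M-x/2\geq M/2\geq8\ell$. We index these lines $X^a$ by their states $a$ at time $s-1$, and write $e_a=(a,c)$. Let $B^{a,y}$ be obtained from $B$ by redirecting $e_a$ to $y$. Since step $s$ of $X^a$ is new, $a$ still belongs to $[n]\cdot u$ in $B^{a,y}$. We call $(a,y)$ {\em successful} if $a$ is crowded in $B^{a,y}$.

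Assume now that $i<j$. We say that $B$ is of the first type if it has at least $mn/4$ successful pairs, and of the second type otherwise.

{\em The first type.} A triple $(B,a,y)$ with $(a,y)$ successful is determined by $B^{a,y}\in\Ea_{i+1}$, by its crowded state $a$, and by the former head of $e_a$. The number of automata of the first type is therefore at most
$$
\frac{4xn}{Mn/8}\,|\Ea_{i+1}|=\frac{32x}{M}\,|\Ea_{i+1}|.
$$

{\em The second type.} Let $Y_a$ be the set of $y$ such that $(a,y)$ is not successful, and the line of $g$ from $y$ in $B$ avoids $e_a$. For a given $y$, the latter condition fails for at most $\ell$ values of $a$. Hence $\sum_a|Y_a|\geq mn/2$. By the Cauchy-Schwarz inequality, the number of triples $(a,y,y')$ with $y,y'\in Y_a$ and $y\cdot g=y'\cdot g$ in $B$ is at least
$$
\sum_a\frac{|Y_a|^2}{2\rho}\geq\frac{mn^2}{8\rho}.
$$
For each triple, choose an index $a'$ such that $e_a$ is not on $X^{a'}$, and $e_{a'}$ is neither on $X^a$ nor on the lines of $g$ from $y$ and $y'$. There are at least $m-4\ell\geq m/2$ choices, all different from $a$. Let $B'\in\Ea_{i+1}$ be obtained from $B$ by redirecting $e_a$ to $y$ and $e_{a'}$ to $y'$. Each $B$ of the second type admits at least $M^2n^2/(64\rho)$ such moves.

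In $B'$, both $a$ and $a'$ belong to $[n]\cdot u$, and they have the same image under $cg$. So $a'$ is crowded. Moreover, $B'$ and $a'$ determine $a$. To see this, consider the lines of $ucg$ in $B'$ that avoid $e_{a'}$ and end at $a'\cdot cg$. There is at least one, namely $X^a$ up to time $s-1$, continued through $y$. All of them are lines of $B^{a,y}$, in which $a$ is not crowded. Hence all of them are at $a$ at time $s-1$.

It follows that $B$ and the move are determined by $B'$, one of its crowded states, and two former heads. The number of automata of the second type is at most
$$
\frac{4xn^2}{M^2n^2/(64\rho)}\,|\Ea_{i+1}|=\frac{256x\rho}{M^2}\,|\Ea_{i+1}|.
$$
Since $\rho\geq M$, the two bounds add up to at most $0.288\,|\Ea_{i+1}|$. This proves (\ref{ratio}).
\end{proof}

\subsection{Proof of the rank estimate}

We now prove theorem~\ref{thrank}. We work on the events of lemmas~\ref{lemdeg} and~\ref{lemloop} and of proposition~\ref{propswitch}, and we set $\beta_h=10^{5h}K$. We claim that
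\begin{equation}\label{claim}
\left(1\leq|w|\leq L\quad\mbox{and}\quad\sigma(w)<(K/2)^h\right)
\quad\Longrightarrow\quad\rk(w)\leq\beta_h\,n/|w|.
\end{equation}
This is vacuous for $h=0$. We argue by induction on $h$ and, for a given $h$, by induction on $\ell=|w|$. Suppose that $M=\rk(w)>\beta_hn/\ell$. Then $\ell>K$ and $M\geq n^{8\eps}\ell$. We fix a bundle of $w$ with $M$ lines, and write $j=j(w)$.

Starting from $w$, remove repeatedly the shortest prefix $y$ such that
\begin{equation}\label{pieces}
|y|\geq\ell/K\quad\mbox{and}\quad\delta(y)\geq\delta(w)/K.
\end{equation}
We obtain $w=y_1\cdots y_ay_{a+1}$, where $y_1,\ldots,y_a$ satisfy (\ref{pieces}), and the remainder $y_{a+1}$ is empty or does not. For $i\leq a$, deleting the last letter of $y_i$ leaves a nonempty word that fails (\ref{pieces}). Restoring that letter at most doubles the length and at most doubles $\delta$. Hence every nonempty $y_i$ has $|y_i|\leq2\ell/K$ or $\delta(y_i)\leq2\delta(w)/K$, so that $\sigma(y_i)\leq2\sigma(w)/K$. The induction on $h$ gives
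\begin{equation}\label{rkpiece}
M\leq\rk(y_i)\leq\beta_{h-1}n/|y_i|,\quad\mbox{and thus}\quad|y_i|\leq10^{-5}\ell.
\end{equation}

Put $r_i=\rk(y_1\cdots y_i)$. Fix $1\leq i<a$, let $v=y_{i+1}$, and set
$$
Z=\left\{e~:~\mu_w(e)+\mu_v(e)>M/(K^2j)\right\}.
$$
The induction on $\ell$ applies to the proper prefixes of $w$ and of $v$. By (\ref{summu}), the sum of $\mu_w+\mu_v$ over all edges is at most $6\lambda\beta_hn\leq6\lambda M\ell$. Therefore
$$
|Z|\leq6\lambda K^2j\ell\leq n^{2\eps}\ell\,\delta(y_i).
$$
We apply proposition~\ref{propspread} to the factor $y_i$, and then proposition~\ref{propret}. They provide a time $s$ within $y_i$ at which
$$
M'\geq M-M/K^2-n^{6\eps}\ell\geq M/2
$$
lines make a new step along an edge outside $Z$. By (\ref{rkpiece}) and (\ref{pieces}),
$$
x:=\frac{M'^2}{1000\,\rk(v)}\geq\frac{M^2|v|}{4000\,\beta_{h-1}n}\geq\frac{25M|v|}{\ell}\geq\frac{25M}{K}.
$$
In particular $M/(K^2j)\leq x/(4j)$, and proposition~\ref{propswitch} applies to these $M'$ lines. Since ranks of prefixes are nonincreasing, it yields
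\begin{equation}\label{drop}
r_{i-1}-r_{i+1}\geq25M\,|y_{i+1}|/\ell.
\end{equation}

Let $i_0$ be the first index with $|y_1\cdots y_{i_0}|\geq\ell/4$. By (\ref{rkpiece}), this prefix is proper, and $|y_{i_0+2}\cdots y_a|\geq\ell/2$. Summing (\ref{drop}) over $i_0<i<a$, we get $2r_{i_0}\geq25M/2$. On the other hand, the induction on $\ell$ gives $r_{i_0}\leq4\beta_hn/\ell<4M$. This contradiction proves (\ref{claim}).

For $h=\lceil5/\eps^2\rceil$ we have $(K/2)^h>n$ and $\beta_h\leq n^\eps$. Thus $\rk(w)\leq n^{1+\eps}/|w|$ whenever $1\leq|w|\leq L$. A longer word has a prefix of length $\lfloor L\rfloor$, so its rank is at most $2n^{1/2+5\eps}$. As $\eps$ can be taken arbitrarily small, theorem~\ref{thrank} is proved.\qed

\section{Applications to semigroups and mirror languages}\label{secapp}

By (\ref{chain}), theorem~\ref{thsize} reduces to an upper bound on $|\Ma|$ and a lower bound on $\mathsf{mir}$.

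\subsection{Counting the elements of the semigroup}

Let $T=\lceil\sqrt n\,\rceil$. Fewer than $k^T$ words are shorter than $T$. Any other word has the form $uv$ with $|u|=T$, and the map that it induces is determined by $u$ and by the restriction of $v$ to $[n]\cdot u$. By theorem~\ref{thrank}, applied with $\eps/2$, we have with probability $1-O(n^{-5})$
$$
|\Ma|\leq k^T\left(1+n^{\,n^{(1+\eps)/2}}\right)\leq\exp\left(n^{1/2+\eps}\right).
$$

\subsection{Forests with a single coalescence}

For the lower bound, we show that most letters of a typical word $w$ can be recovered from $Q_w$. A wrong letter is detected because it merges two states that $Q_w$ separates.

\begin{prop}\label{proplow}
If $\ell=\ell(n)\to\infty$ and $\ell=o(\sqrt n)$, then $\mathsf{mir}\geq k^{(1-o(1))\ell}$ with probability tending to $1$.
\end{prop}

\begin{proof}
Set $m=\lceil n^{3/4}\ell^{-1/2}\rceil$, so that $m^2/n\to\infty$ and $m\ell/n\to0$.

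{\em Accessible starting states.} Explore the automaton from the state $1$. We process the states in their order of discovery, by revealing their $k$ outgoing edges, and we stop after $4m$ states. A revealed head is already known with conditional probability at most $\alpha=(4km+1)/n=o(1)$. The probability that, for some $i\geq1$, this happens at least $i/2$ times among the first $ki$ edges is at most $\sum_{i\geq1}2^{ki}\alpha^{i/2}=o(1)$. Outside this event the exploration does not die out, and it leaves at least $2m$ unprocessed states.

We condition on such an exploration. Let $V$ be the set of discovered states, so that $|V|=O(m)$. Let $U,U'\subset V$ be disjoint sets of $m$ unprocessed states.

{\em The first moment.} Fix a word $w$ of length $\ell$, a time $1\leq s\leq\ell$, and a letter $c\neq w_s$. For $(x,x')\in U\times U'$, let $X,X'$ be the lines of $w$ from $x,x'$. Let $H(x,x')$ be the event that:
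\begin{itemize}
\item $X_{s-1}\cdot c=X'_{s-1}\cdot c$;
\item this state and $X_1,\ldots,X_\ell,X'_1,\ldots,X'_\ell$ are $2\ell+1$ distinct states outside $V$;
\item $X_\ell\in F$ and $X'_\ell\notin F$.
\end{itemize}
The pattern is a forest with $2\ell+2$ edges and coalescence degree one. As in (\ref{weight}),
$$
\PP(H(x,x'))=\frac{1}{4n^{2\ell+2}}\prod_{i=0}^{2\ell}(n-|V|-i)=\frac{1-o(1)}{4n}.
$$
The number $S$ of pairs for which the event occurs thus has $\EE S\sim m^2/(4n)\to\infty$.

{\em The second moment.} Condition on $H(x,x')$ and on its forest. Let $(y,y')$ be another pair in $U\times U'$, with lines $Y,Y'$. We split $H(y,y')$ into two cases.

In the first case, one of the edges $(Y_{s-1},c)$ and $(Y'_{s-1},c)$ is not in the given forest. It is not on $Y$ or $Y'$ either, since their states are distinct and $c\neq w_s$. We reveal it last, and it has the required head with probability $1/n$. So this case has probability at most $1/n$. Suppose in addition that $y\neq x$ and $y'\neq x'$. The probability that $Y$ or $Y'$ reaches the given forest without returning to $V$ is $O(\ell^2/n)$. If neither reaches it, the condition on $F$ has probability $1/4$. The bound then improves to $(1+o(1))/(4n)$.

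In the second case, both edges are in the given forest. They are distinct and have the same head, so $\{Y_{s-1},Y'_{s-1}\}=\{X_{s-1},X'_{s-1}\}$. If $y\neq x$, there is a first time $t\geq1$ with $Y_t\in\{X_t,X'_t\}$. Each of $X_t$ and $X'_t$ has only one incoming edge in the forest, so $e_t(Y)$ is not in the forest. It is not used elsewhere by $Y$ or $Y'$, nor by the exploration. Thus a newly revealed head takes one of two prescribed values, at one of $\ell$ times, and this has probability at most $2\ell/n$. The same applies to $Y'$, given $Y$, if $y'\neq x'$. This case therefore has probability at most $(2\ell/n)^2$ for disjoint pairs, and at most $2\ell/n$ for pairs with a common state.

Altogether,
$$
\EE(S\mid H(x,x'))\leq1+2m\,\frac{1+2\ell}{n}+m^2\left(\frac{1+o(1)}{4n}+\frac{4\ell^2}{n^2}\right)=(1+o(1))\,\EE S.
$$
Hence $\PP(S=0)\to0$, uniformly in $w$, $s$, $c$ and the exploration.

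{\em Decoding.} Given a set $Q\subset V$ and a word $u$, call a letter $c$ {\em compatible} if $Q$ separates no pair of $U\times U'$ that is merged by $uc$. For $Q=Q_w\cap V$ and $u=w(0,s-1]$, the letter $w_s$ is always compatible. Call $s$ {\em ambiguous} for $w$ if some other letter is compatible too. We have shown that this has probability at most $\eta$, for some $\eta=\eta(n)\to0$. By Markov's inequality, with probability at least $1-2\sqrt\eta$, at least half of the $k^\ell$ words have at most $\sqrt\eta\,\ell$ ambiguous times.

Given the automaton and $Q_w\cap V$, we can reconstruct $w$ from left to right. We recognize each ambiguous time when we reach it, and we need to be told the letter only at those times. A given trace thus comes from at most $k^{\sqrt\eta\,\ell}$ of the words just counted. All the states of $V$ are accessible, so $\mathsf{mir}\geq k^{(1-\sqrt\eta)\ell}/2$.
\end{proof}

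We may assume that $\omega_n\leq\log n$. Taking $\ell=\lceil2\sqrt n/\omega_n\rceil$ in proposition~\ref{proplow} then completes the proof of theorem~\ref{thsize}.

\subsection{Some further consequences}\label{seccons}

For any fixed $\eps>0$, the following statements hold with probability tending to $1$.

\begin{itemize}
\item Every nonempty word $w$ has at most $n^{1/2+\eps}$ periodic points, since these lie in the image of $w^n$. A group of maps acts faithfully on the image of its identity element. Hence every subgroup of $\Ma$ embeds in a symmetric group of degree at most $n^{1/2+\eps}$.

\item Add a fixed number $b$ of arbitrary transitions to the automaton; the case $b=1$ includes the model of~\cite{cdkn}. After a word $uv$ with $|v|=T=\lceil\sqrt n\,\rceil$, each current state lies in $[n]\cdot v$, or is the image of the head of an added transition under a proper suffix of $v$. The current set therefore has at most $\rk(v)+bT$ elements. It follows that the subset construction, from any initial set, creates at most $\exp(n^{1/2+\eps})$ states. The super-polynomial growth found in~\cite{cdkn} is thus typically subexponential.

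\item The number of image sets $[n]\cdot w$ is at most $|\Ma|$. A breadth-first search on these sets therefore finds a shortest synchronizing word, when there is one, in time at most $\exp(n^{1/2+\eps})$.

\item The upper bounds of theorem~\ref{thsize} also hold for the uniform distribution on accessible automata with $n$ states. Indeed, Carayol and Nicaud~\cite{cn} prove that, for a suitable $n'=O(n)$, the accessible part of a random automaton with $n'$ states has exactly $n$ states with probability of order $n^{-1/2}$, and that it is then uniformly distributed. Its transition monoid is a quotient of that of the whole automaton, and our upper bound fails with probability $O(n^{-5})$.
\end{itemize}

\end{document}
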